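\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\vx}[1]{\xrightarrow{#1}}
\begin{document}

\begin{center}
{\LARGE \bf Syndetic Model of the\\[6pt] Fermion Mass Hierarchy\\}
\vspace{0.3in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The syndetic model links the strong $CP$ problem, dark matter, and neutrino
mass through one Peccei--Quinn symmetry and one Higgs boson, but it takes the
masses of two families as input. I extend it so that the same symmetry also
produces the hierarchy of fermion masses. In the most general renormalizable
Lagrangian, only $t$ is massive at tree level. Masses for $b,\tau,c,s,\mu$ and
two neutrinos appear in one loop, and for $u,d,e$ in two loops. All are finite
and are computed at leading order. The domain wall number is one, baryon
number is conserved, and a residual $Z_2$ stabilizes dark matter. An example
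with a single heavy scale of $7\times10^{10}$ GeV reproduces the measured
masses and mixings, with every nonzero Yukawa coupling between 0.1 and 1.3 in
magnitude.
\end{abstract}

\newpage

One Higgs doublet is enough to give mass to every charged fermion of the
standard model (SM), but its Yukawa couplings must then range over five orders
of magnitude. The SM also leaves open (1) why the strong interactions conserve
$CP$, (2) what dark matter is, and (3) how neutrinos become massive. Ma's
syndetic model~\cite{syn} answers these three questions with one
Peccei--Quinn (PQ) symmetry~\cite{pq}, and gives the first family one-loop
masses through the dark sector. The other two families keep their tree-level
couplings, and Ref.~\cite{syn} notes that the mass ratios remain unexplained.
Here I show that the PQ symmetry, with no other symmetry imposed, can remove
the need for small Yukawa couplings altogether.

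Parts of this goal have been reached before. Later versions of the
model~\cite{m25,m26} put two quark families at one loop by adding flavor
symmetries, with $t$ and $b$ at tree level. Colored scalars have long been used
to pass mass from heavy fermions to light ones~\cite{old}. The leptoquark used
below, its $t\to\tau$ loop, and the nested diagrams at the next order are
those of Dobrescu and Fox~\cite{df}, whose masses depend logarithmically on a
cutoff. Graham and Rajendran~\cite{gr} noted, in a supersymmetric unified
theory, that the $U(1)$ which forbids the tree-level masses yields an axion;
see also Ref.~\cite{ch}. Masses at successive loop orders were combined with
dark matter in Ref.~\cite{cks} using several discrete symmetries, and one-loop
models for $b,c,\tau$ are classified in Ref.~\cite{sv}. PQ models in which the
hierarchy comes instead from powers of a small ratio of scales can have domain
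wall number one and scotogenic neutrino masses~\cite{su}, or a
gauge-protected axion~\cite{bct}. I know of no earlier renormalizable model in
which one symmetry gives finite radiative masses to all charged fermions but
the top, together with neutrino masses, a stable dark particle, and an axion
free of stable domain walls.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
field & $SU(3)\times SU(2)\times U(1)$ & PQ charge $X$\\
\hline\hline
$q_1,\ q_2,\ q_3$ & $(3,2,1/6)$ & $2,\ 2,\ 0$\\
$u^c_{1,2,3}$ & $(3^*,1,-2/3)$ & $0$\\
$d^c_{1,2,3}$ & $(3^*,1,1/3)$ & $-4$\\
$\ell_{1,2,3}$ & $(1,2,-1/2)$ & $2$\\
$e^c_{1,2,3}$ & $(1,1,1)$ & $-4$\\
$\Phi=(\phi^+,\phi^0)$ & $(1,2,1/2)$ & $0$\\
\hline\hline
$Q,\ Q^c$ & $(3,1,2/3),\ (3^*,1,-2/3)$ & $1,\ 1$\\
$N,\ \Sigma$ & $(1,1,0),\ (1,3,0)$ & $1,\ 1$\\
$\eta=(\eta^+,\eta^0)$ & $(1,2,1/2)$ & $-3$\\
$\chi^+,\ \chi^0$ & $(1,1,1),\ (1,1,0)$ & $-3,\ -1$\\
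\hline
$\zeta$ & $(1,1,0)$ & $2$\\
$S_1,\ S_2$ & $(3,1,-1/3)$ & $-4,\ 0$\\
$R_1,\ R_2$ & $(3,2,7/6)$ & $-2,\ -4$\\
\hline
\end{tabular}
\end{center}
\caption{Fields and charges. All fermions are left-handed, and
$\Phi,\eta,\chi,\zeta,S,R$ are scalars.}
\end{table}

The fields are listed in Table 1. The colorless scalars have the same gauge
quantum numbers as in Ref.~\cite{syn}. The heavy quark now has charge $2/3$,
and a singlet $N$ and a triplet $\Sigma$ replace the three singlet fermions.
The additions are two diquarks $S_{1,2}$ and two leptoquarks $R_{1,2}$. Only
$\zeta$ and $\phi^0$ have vacuum expectation values,
$\langle\zeta\rangle=f_a/\sqrt2$ and $\langle\phi^0\rangle=v=174$ GeV. The
color anomaly is the sum of $X$ over the triplets and antitriplets in
$q_{1,2}$, $d^c$, $Q$ and $Q^c$:
\begin{equation}
2{\cal N}=8-12+1+1=-2.
\end{equation}
It is nonzero, so the phase of $\zeta$ is an axion~\cite{ww} and the strong
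$CP$ problem is solved. The subgroup of $U(1)_{PQ}$ respected by QCD is the
$Z_2$ generated by $(-1)^X$, which $\langle\zeta\rangle$ does not break. The
domain wall number~\cite{si} is therefore one. (The same count gives one for
Ref.~\cite{syn} too, contrary to a remark made there.)

This $Z_2$ is the dark parity of Ref.~\cite{dmt}, and its odd fields are
$Q,Q^c,N,\Sigma,\eta,\chi^+,\chi^0$. Let $\alpha,\beta=1,2$ and $i,j,k=1,2,3$.
For doublets write $A\cdot B=A^1B^2-A^2B^1$, and let
$\Sigma=\sigma^a\Sigma^a/\sqrt2$. The allowed Yukawa terms are
\begin{align}
-{\cal L}_Y={}&y_t\,q_3\!\cdot\!\Phi\,u^c_3
+\zeta^*\big(f_QQQ^c+\tfrac12f_NNN+\tfrac12f_\Sigma\,{\rm Tr}\,\Sigma\Sigma\big)
\nonumber\\
&+y\,q_2\!\cdot\!\eta\,Q^c+f^u_j\,u^c_jQ\chi^0+f^d_j\,d^c_jQ\chi^-
\nonumber\\
&+h_i\,\ell_i\!\cdot\!\eta\,N+h'_i\,\ell_i\!\cdot\!(\Sigma\eta)
+f^e_j\,e^c_jN\chi^-\nonumber\\
&+\tfrac12g_{\alpha\beta}\,q_\alpha\!\cdot\!q_\beta S_1
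+\tfrac12g_3\,q_3\!\cdot\!q_3S_2+G_{jk}\,u^c_jd^c_kS_1^\dagger\nonumber\\
&+r_{\alpha j}\,R_1^\dagger q_\alpha e^c_j+r_3\,R_2^\dagger q_3e^c_3
+\rho_{ij}\,R_1\!\cdot\!\ell_i\,u^c_j+{\rm H.c.}
\label{LY}
\end{align}
The diquark terms contain the antisymmetric color tensor, so $g$ is symmetric.
Rotations among fields of equal charges have been used to align $y_t$, $y$,
$r_3$ with $u^c_3$, $q_2$, $e^c_3$, to make $y_t$ positive, and to set
\begin{equation}
G_{31}=G_{32}=\rho_{13}=\rho_{23}=0,\qquad f^u_1=f^d_1=f^e_1=h_1=0.
\label{basis}
\end{equation}
These zeros are only a choice of basis. In this basis $q_1$ and $e^c_1$ couple
to no scalars except $S_1$ and $R_1$.

The scalar terms which depend on the phases of the multiplets are
\begin{equation}
\zeta\chi^0\chi^0,\quad \eta\!\cdot\!\Phi\,\chi^-,\quad
\zeta^*\eta^\dagger\Phi\chi^0,\quad \zeta^2S_2^\dagger S_1,\quad
\zeta^*R_2^\dagger R_1,\quad \chi^0\chi^0R_2^\dagger R_1.
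\label{scal}
\end{equation}
The gauge invariants $q\ell S^\dagger$, $u^ce^cS$, $SSR\,\Phi^\dagger$ and
$R^\dagger S\eta\chi^+$ all have $X\neq0$. Consequently the Lagrangian
conserves baryon number, with $B(Q)=B(R)=1/3$ and $B(S)=-2/3$, and the colored
scalars do not mediate proton decay.

Once $\zeta$ has its expectation value, $Q,N,\Sigma$ have masses
$M_{Q,N,\Sigma}$, and the potential contains
\begin{equation}
\tfrac12b\,\chi^0\chi^0-\mu_+\,\eta\!\cdot\!\Phi\,\chi^-
-\mu_0\,\eta^\dagger\Phi\chi^0+b_S\,S_2^\dagger S_1+b_R\,R_2^\dagger R_1
+{\rm H.c.}
\label{soft}
\end{equation}
All eight parameters can be made positive by rephasing. The components of
$\chi^0=(\chi_R+i\chi_I)/\sqrt2$ then have $m_{\chi_I}<m_{\chi_R}$. For
$P=S$ or $R$, let $m_{P1}<m_{P2}$ be the masses, and let $c_P,s_P>0$ be the
cosine and sine of the mixing angle. At Euclidean momentum squared $x$, with
$\Delta_n=1/(x+m_n^2)$, the propagators needed are
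\begin{gather}
\langle P_1P_1^\dagger\rangle=c_P^2\Delta_{P1}+s_P^2\Delta_{P2}\equiv D_P(x),
\qquad
\langle P_2P_1^\dagger\rangle=-s_Pc_P(\Delta_{P1}-\Delta_{P2}),\nonumber\\
\langle\eta^+\chi^-\rangle=\mu_+v\,\Delta_\eta\Delta_{\chi^+},\qquad
\langle\eta^0\chi^0\rangle=-\tfrac12\mu_0v\,\Delta_\eta
(\Delta_{\chi_I}-\Delta_{\chi_R}),\label{prop}\\
\langle\eta^0\eta^0\rangle=-\tfrac12\mu_0^2v^2\Delta_\eta^2
(\Delta_{\chi_I}-\Delta_{\chi_R}),\nonumber
\end{gather}
each to lowest order in $v$.

Write the charged-fermion mass terms as $v\,Y^f_{ij}f_if^c_j$, with $Y^f$ the
sum of one-particle-irreducible diagrams, and let $\epsilon=1/16\pi^2$. I will
show that
\begin{equation}
Y^u\sim\begin{pmatrix}\epsilon^2&\epsilon^2&\epsilon^2\\
\epsilon^2&\epsilon&\epsilon\\ \epsilon^2&\epsilon^2&1\end{pmatrix},\quad
Y^d\sim\begin{pmatrix}\epsilon^2&\epsilon^2&\epsilon^2\\
\epsilon^2&\epsilon&\epsilon\\ \epsilon^2&\epsilon^2&\epsilon\end{pmatrix},\quad
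Y^e\sim\begin{pmatrix}\epsilon^2&\epsilon^2&\epsilon^2\\
\epsilon^2&\epsilon&\epsilon\\ \epsilon^2&\epsilon&\epsilon\end{pmatrix}.
\label{tex}
\end{equation}
It follows that $m_{b,\tau,c,s,\mu}$ are of order $\epsilon v$, that
$m_{u,d,e}\simeq v|Y^{u,d,e}_{11}|$ are of order $\epsilon^2v$, and that
$V_{us}$ and $V_{ub}$ are of order $\epsilon$. Normalizing the kinetic terms
multiplies each $Y^f$ on both sides by matrices $1+O(\epsilon)$. The left
factor is common to $Y^u$ and $Y^d$ and may be taken lower triangular, so the
leading results are unchanged. The only two-loop entries needed at leading
order are
\begin{equation}
Y^u_{11},\quad Y^u_{12},\quad Y^d_{11},\quad Y^d_{12},\quad Y^d_{13},\quad
Y^e_{11}.
\label{need}
\end{equation}

Two observations determine which diagrams exist.

(i) A diagram for $Y^f$ has one open fermion line. Removing it leaves
connected pieces, and a piece with $k$ legs on the line and $l$ loops of its
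own contributes $k-1+l$ loops. Pieces with $k=1$ are tadpoles or belong to the
external Higgs line, and I do not count their legs. One loop thus means two
legs joined by one of the boson propagators. Three or more legs mean at least
two loops. If such a diagram has exactly two loops, then every piece is a
tree, there are at most four legs, and four legs form two pairs. By
Eq.~(\ref{scal}), a tree has an even number of $S$ legs, of $R$ legs, and of
dark legs.

(ii) The line must pass from the set $\{q,e^c\}$ to the set
$\{u^c,d^c,\ell\}$. Vertices with $S$, $R$ or a gauge boson stay within a set.
The passage therefore occurs either through a dark fermion, with one $\eta$
leg and one $\chi$ leg, or through $y_t$.

In one loop, a dark passage uses both legs. It joins $q_2$ to $u^c_{2,3}$ or
$d^c_{2,3}$, or it joins $e^c_{2,3}$ to $\ell_{2,3}$. A passage through $y_t$
only corrects $Y^u_{33}$, unless its $\Phi$ is external and an $S$ or $R$
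propagator spans it. These two diagrams give $Y^d_{33}$ and $Y^e_{33}$. This
proves that no entry is of lower order than stated in Eq.~(\ref{tex}).

To evaluate the diagrams, note that two vertices
$\lambda\psi\Psi\varphi+\lambda'\psi'\Psi'\varphi'$ in $-{\cal L}$ induce the
term $m(p^2)\psi\psi'$ with
\begin{equation}
m(p^2)=-\lambda\lambda'\int\frac{d^4k}{(2\pi)^4}\,{\cal S}(k+p)\,
\langle\varphi\varphi'\rangle(k).
\label{rule}
\end{equation}
Here ${\cal S}(k)=M/(k^2+M^2)$ if $\Psi\Psi'$ has a heavy mass $M$, and
${\cal S}(k)=m^*(k^2)/k^2$ for a light fermion with one mass insertion. Define
\begin{align}
B(x;M^2,m^2)&=\int_0^1dz\,\ln[z(1-z)x+zM^2+(1-z)m^2],\nonumber\\
F(x;M,m)&=M\,\frac{B(x;M^2,m^2)-B(x;M^2,m_\eta^2)}{m^2-m_\eta^2},\\
L_P(x)&=s_Pc_P\int_0^1dz\,\ln\frac{zx+m_{P2}^2}{zx+m_{P1}^2},\nonumber
\end{align}
and
\begin{gather}
A_u=\tfrac12\mu_0\,[F(x;M_Q,m_{\chi_I})-F(x;M_Q,m_{\chi_R})],\nonumber\\
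A_d=\mu_+F(x;M_Q,m_{\chi^+}),\qquad A_e=\mu_+F(x;M_N,m_{\chi^+}).
\end{gather}
At fermion momentum squared $x$, Eqs.~(\ref{prop}) and (\ref{rule}) give
\begin{align}
Y^u_{2j}(x)&=\epsilon\,yf^u_jA_u(x),\qquad
Y^d_{2j}(x)=\epsilon\,yf^d_jA_d(x),\nonumber\\
Y^d_{33}(x)&=2\epsilon\,g_3G_{33}\,y_tL_S(x),\label{one}\\
Y^e_{ij}(x)&=\epsilon\,h_if^e_jA_e(x)
+3\epsilon\,\delta_{i3}\delta_{j3}\,r_3\rho_{33}\,y_tL_R(x).\nonumber
\end{align}
The factors 2 and 3 come from color. The entries of Eq.~(\ref{tex}) are the
values at $x=0$. Thus $b$ and $\tau$ take their masses from the top, while
$c,s,\mu$ take theirs from the dark loop of Refs.~\cite{syn,m14}.

Now consider the entries in Eq.~(\ref{need}). Follow the line from $q_1$ or
$e^c_1$ to its first passage. Suppose this is a dark one. A colored scalar leg
must precede it, so by (i) there are exactly four legs: $\eta$, $\chi$, and a
pair of $S$ or of $R$. The $\eta\chi$ propagator carries the external $\Phi$.
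The second colored leg must follow the passage, or else the diagram is
reducible. This leaves four diagrams:
\begin{align}
&q_1\vx{S}q_2\vx{\eta}Q\vx{\chi^0}u^c\vx{S}d^c,&
&q_1\vx{S}q_2\vx{\eta}Q\vx{\chi^\pm}d^c\vx{S}u^c,\nonumber\\
&q_1\vx{R}e^c\vx{\chi^\pm}N\vx{\eta}\ell\vx{R}u^c,&
&e^c_1\vx{R}q_2\vx{\eta}Q\vx{\chi^0}u^c\vx{R}\ell.
\label{four}
\end{align}
Each arrow is a vertex, labeled by its scalar. The two outer legs are joined,
and so are the two inner ones.

Suppose instead that the first passage is through $y_t$. To reach $q_3$ takes
at least two $R$ legs from $q_1$, and three from $e^c_1$. To go on from
$u^c_3$ takes a further $S$, $R$ or $\chi^0$ leg. If $\Phi$ were internal, there
would be too many legs or an unpaired one. Hence $\Phi$ is external. A line
from $e^c_1$ must then have $R$ as its fourth leg. It ends on $\ell_3$ and does
not contribute to $Y^e_{11}$. A line from $q_1$ has a pair of like legs
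besides the first two $R$ legs. If only one of them follows $\Phi$, it must be
$u^c_3\to d^c_3$, so the pair is $S$. The other $S$ leg must come first to
avoid a reducible diagram. If both follow $\Phi$, the diagram is irreducible
only if they are $R$ legs joined to the first two, and charge conservation
makes the joining nested. This leaves two more diagrams:
\begin{align}
&q_1\vx{S}q_\alpha\vx{R}e^c_3\vx{R}q_3\vx{\Phi}u^c_3\vx{S}d^c_3,
\label{five}\\
&q_1\vx{R}e^c_3\vx{R}q_3\vx{\Phi}u^c_3\vx{R}\ell_3\vx{R}u^c.
\label{six}
\end{align}

In Eqs.~(\ref{four}) and (\ref{six}) the inner loop is one of the mass
insertions of Eq.~(\ref{one}). In Eq.~(\ref{five}) it is the kinetic mixing
$Z_{\alpha3}\,q_\alpha^\dagger i\bar\sigma^\mu\partial_\mu q_3$, with
\begin{gather}
Z_{\alpha3}=r^*_{\alpha3}r_3\int\frac{d^4k}{(2\pi)^4}\,
\frac{p\cdot k}{p^2k^2}\,\langle R_1R_2^\dagger\rangle(k-p)
=-\epsilon\,r^*_{\alpha3}r_3W(p^2),\nonumber\\
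W(x)=s_Rc_R\int_0^1dz\,(1-z)\ln\frac{zx+m_{R2}^2}{zx+m_{R1}^2},
\end{gather}
so that ${\cal S}(k)=-Z_{\alpha3}\,y_tv/k^2$. Let
$[A]_P=\int_0^\infty dx\,D_P(x)A(x)$ for any function $A$. Applying
Eq.~(\ref{rule}) to the outer loop gives
\begin{align}
Y^d_{1j}&=-2\epsilon\,g_{12}\sum_k[Y^{u*}_{2k}]_S\,G_{kj}
-2\epsilon^2\delta_{j3}\,y_tr_3G_{33}[W]_S\sum_\alpha g_{1\alpha}r^*_{\alpha3},
\label{Yd}\\
Y^u_{1j}&=-2\epsilon\,g_{12}\sum_k[Y^{d*}_{2k}]_S\,G_{jk}
-\epsilon\sum_{i,k}r_{1k}[Y^{e*}_{ik}]_R\,\rho_{ij}\qquad(j=1,2),
\label{Yu}\\
Y^e_{11}&=-3\epsilon\,r_{21}[Y^{u*}_{22}]_R\,\rho_{12}.
\label{Ye}
\end{align}
These are the complete two-loop results for these entries. The functions
$A_f$, $L_P$ and $W$ are positive and bounded, and they fall at least as fast
as $(\ln x)/x$. Their integrals are therefore finite and nonzero. So $d$ and
$e$ take their masses from $c$, and $u$ takes its mass from $s$, $\mu$ and
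$\tau$.

Neutrino masses are scotogenic~\cite{sc}, with a singlet and a triplet in the
loop as in Ref.~\cite{hi}. Equations (\ref{prop}) and (\ref{rule}) give
\begin{gather}
({\cal M}_\nu)_{ij}=h_ih_j\,m_0(M_N)+\tfrac12h'_ih'_j\,m_0(M_\Sigma),\nonumber\\
m_0(M)=\frac{\epsilon\,\mu_0^2v^2M}{2}\int_0^\infty\frac{x\,dx}{x+M^2}\,
\Delta_\eta^2\,(\Delta_{\chi_I}-\Delta_{\chi_R}).
\label{nu}
\end{gather}
The triplet cannot couple to $e^c$. It therefore supplies a second neutrino
mass without giving the electron a one-loop mass. The lightest neutrino is
massless at this order.

These formulas can be solved for the couplings one step at a time. Given
${\cal M}_\nu$ of rank two with $({\cal M}_\nu)_{11}\neq0$, its first row fixes
$h'$. The remainder has rank one and a vanishing first row, and it fixes $h$.
For $h_2\ne0$, the couplings $f^e$ and $r_3\rho_{33}$ give any $\mu$--$\tau$
block up to a rotation of $e^c$. Next, $f^u_2$ fixes $m_c$, and
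$g_3G_{33},f^d_2,f^d_3$ fix $m_b,m_s,V_{cb}$. Equation (\ref{Yd}) is linear in
$G_{21},G_{22},G_{23}$, which fix $m_d$, $V_{us}$ and the complex $V_{ub}$.
Finally $G_{12}$ fixes $m_u$ and $\rho_{12}$ fixes $m_e$. It remains to show
that no small coupling is needed.

Take $f_Q=f_N=f_\Sigma=1$ and the PQ-invariant potential
\begin{align}
V={}&(|\zeta|^2-M^2)^2+\lambda_\Phi(|\Phi|^2-v^2)^2
+(m^2+\lambda_\chi|\Phi|^2)|\chi^0|^2\nonumber\\
&+|\zeta\eta-\Phi\chi^0|^2+|2M\chi^+-\tfrac12\eta\!\cdot\!\Phi|^2
+|M\chi^{0*}+\zeta\chi^0|^2\nonumber\\
&+M^2\sum_{n=1,2}(|S_n|^2+|R_n|^2)+\tfrac32|\zeta S_1+\zeta^*S_2|^2
+\tfrac32|MR_1+\zeta R_2|^2,
\end{align}
with $\lambda_\Phi,\lambda_\chi,m^2>0$ and $m\ll M$. Every term is nonnegative,
so the global minimum at tree level has $|\zeta|=M$, $|\Phi|=v$, and all other
fields zero. There
\begin{equation}
M_{Q,N,\Sigma}=m_\eta=m_{P1}=\mu_0=\mu_+=M,\qquad
m_{\chi^+}=m_{\chi_R}=m_{P2}=2M,
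\end{equation}
with $s_P=c_P=1/\sqrt2$ and $m_{\chi_I}\ll M$. The one-loop functions are
\begin{gather}
A_{d,e}(0)=\frac{4\ln4-3}{9}=0.2828,\qquad
A_u(0)=\frac{1-A_d(0)}{2}=0.3586,\nonumber\\
L_P(0)=\ln2,\qquad
m_0=\frac{1+A_d(0)}{6}\,\frac{\epsilon v^2}{M}=0.2138\,\frac{\epsilon v^2}{M}.
\end{gather}

The two-loop integrals are the same for $S$ and $R$. In units $M=1$, those
with a dark loop reduce to
\begin{equation}
K(a,c)=\int_0^\infty dx\,\frac{B(x;1,a)-B(x;1,0)}{x+c}.
\end{equation}
By partial fractions, $cK=I(a,c,1)-I(a,0,1)-I(0,c,1)+I(0,0,1)$, where $I$ is
the two-loop vacuum integral with three propagators. Its known
value~\cite{vac} gives
\begin{align}
cK(a,c)={}&\tfrac12(1-a-c)\ln a\ln c+(1-a)\,{\rm Li}_2(1-a)
+(1-c)\,{\rm Li}_2(1-c)\nonumber\\
&-\frac{\pi^2}{6}+4T\sum_{n=1}^3{\rm Cl}_2(2\theta_n).
\end{align}
Here $T$ and $\theta_n$ are the area and angles of the possibly degenerate
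triangle with sides $1,\sqrt a,\sqrt c$. Thus $K(1,1)=1.871$, $K(1,4)=1.043$,
$K(4,1)=4.173$ and $K(4,4)=2.466$. With $\bar K_a=(K(a,1)+K(a,4))/2$,
\begin{equation}
[A_{d,e}]=\tfrac13(\bar K_4-\bar K_1)=0.621,\qquad
[A_u]=\tfrac12(\bar K_1-[A_d])=0.418.
\end{equation}
In the other two integrals, doing the $x$ integration first gives
\begin{equation}
\begin{pmatrix}[L]\\ [W]\end{pmatrix}
=\frac14\int_0^1dz\begin{pmatrix}1\\1-z\end{pmatrix}
\left\{{\rm Li}_2\Big(1-\frac1{4z}\Big)-{\rm Li}_2\Big(1-\frac4z\Big)\right\}
=\begin{pmatrix}1.172\\0.707\end{pmatrix}.
\end{equation}

Now choose $M=7\times10^{10}$ GeV and
\begin{gather}
y_t=0.51,\qquad y=0.7,\qquad g_3=1.27,\qquad r_3=1.23,\nonumber\\
f^u=(0,1.07,0.3),\qquad f^d=(0,0.117,0.27),\qquad f^e=(0,1.19,0.3),\nonumber\\
h=(0,0.279,0.178),\qquad
h'=(0.112\,e^{i22^\circ},\,0.238\,e^{i104^\circ},\,0.228\,e^{i161^\circ}),
\nonumber\\
g=\begin{pmatrix}0.3&1.2\\1.2&*\end{pmatrix},\qquad
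r=\begin{pmatrix}*&0.15&0.15\\0.15&*&0.15\end{pmatrix},\label{point}\\
G=\begin{pmatrix}*&0.1&0.1\\0.255&1.15&-0.2+0.95i\\0&0&1.27\end{pmatrix},\qquad
\rho=\begin{pmatrix}*&0.5&0\\0.1&0.3&0\\0.1&0.3&1.2\end{pmatrix}.\nonumber
\end{gather}
The only zeros are those of Eq.~(\ref{basis}). Starred couplings do not enter
at leading order and may be set to 0.3. Equations (\ref{one}) and
(\ref{Yd})--(\ref{Ye}) then give
\begin{gather}
10^6\,Y^u=\begin{pmatrix}-3.46&-8.9-10.7i&\cdot\\ \cdot&1701&477\\
\cdot&\cdot&5.1\times10^5\end{pmatrix},\nonumber\\
10^6\,Y^d=\begin{pmatrix}-7.69&-34.7&-14.9-28.6i\\ \cdot&146.7&338\\
\cdot&\cdot&7221\end{pmatrix},\\
10^6\,Y^e=\begin{pmatrix}-2.83&\cdot&\cdot\\ \cdot&595&150\\
\cdot&379&10008\end{pmatrix}.\nonumber
\end{gather}
Dots mark two-loop entries which affect the observables only at the next
order. With $t_f=Y^f_{12}/Y^f_{22}$ and $\cos\theta=(1+|t_d|^2)^{-1/2}$,
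diagonalization gives $m_d\simeq v|Y^d_{11}|\cos\theta$,
$m_s\simeq v|Y^d_{22}|/\cos\theta$, and
\begin{equation}
V^*_{us}\simeq(t_d-t_u)\cos\theta,\qquad
V^*_{cb}\simeq\frac{Y^d_{23}}{Y^d_{33}}-\frac{Y^u_{23}}{Y^u_{33}},\qquad
V^*_{ub}\simeq\frac{Y^d_{13}}{Y^d_{33}}-t_uV^*_{cb}.
\end{equation}
The $CP$ phase is $\delta\simeq\arg(V_{us}V_{cb}V_{ub}^*)$. The results are
compared with the data in Table 2. The Cabibbo angle is sizable despite its
loop factor because $Y^d_{12}$ is fed by $m_c$, which is about eleven times
$m_s$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
 & model & data & & model & data\\
\hline\hline
$m_t$ (GeV) & 89 & 89 & $m_\mu$ (MeV) & 102 & 103\\
$m_b$ (GeV) & 1.26 & 1.26 & $m_e$ (MeV) & 0.49 & 0.49\\
$m_c$ (GeV) & 0.30 & 0.30 & $|V_{us}|$ & 0.225 & 0.225\\
$m_s$ (MeV) & 26 & 26 & $|V_{cb}|$ & 0.046 & 0.046\\
$m_d$ (MeV) & 1.30 & 1.30 & $|V_{ub}|$ & 0.0041 & 0.0041\\
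$m_u$ (MeV) & 0.60 & 0.59 & $\delta$ & $65^\circ$ & $66^\circ$\\
$m_\tau$ (GeV) & 1.74 & 1.74 & & &\\
\hline
\end{tabular}
\end{center}
\caption{Running parameters at $10^{11}$ GeV. The masses in the data column
are interpolated from Ref.~\cite{hz}. The mixings are from Ref.~\cite{pdg},
with $V_{cb}$ and $V_{ub}$ multiplied by their SM running factor of 1.10.}
\end{table}

For the neutrinos $m_0=0.586$ eV, and Eq.~(\ref{nu}) has masses 0, 11 and 65
meV. SM running reduces these by a factor of about 1.3, to 0, 8.7 and 50 meV.
The mixing parameters are $\sin^2\theta_{12}\simeq0.31$,
$\sin^2\theta_{13}\simeq0.022$ and $\sin^2\theta_{23}\simeq0.5$, with a Dirac
phase near $180^\circ$. The charged-lepton rotation is only about $1^\circ$.
These values agree with oscillation data~\cite{nufit}.

The Yukawa couplings in Eq.~(\ref{point}) span a factor of 13, compared with
$2\times10^5$ in the SM. They outnumber the observables, so the model explains
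the sizes of the masses and does not predict their precise values. The ratios
$m_s/m_b$, $m_\mu/m_\tau$ and $V_{cb}$ are not suppressed by a loop. They come
from color factors, loop functions and products of couplings in the stated
range. I have not computed the next order, which I expect to shift the fitted
couplings by roughly ten percent.

The charged-fermion masses depend only on ratios of heavy masses, while the
neutrino masses set the scale $M$. Off-diagonal Higgs couplings, dipole
moments and four-fermion operators all have dimension six. They are suppressed
by $v^2/M^2\sim10^{-17}$. Hence $K^0$--$\bar K^0$ mixing and $\mu\to e\gamma$
give no constraint, and the extra flavor symmetry suggested in
Ref.~\cite{syn} is not needed.

The axion does probe this scale. Here $f_a=\sqrt2M\simeq10^{11}$ GeV. The bound
on $K^+\to\pi^+a$ is $2f_a/|k_{sd}|>1.6\times10^{12}$ GeV~\cite{gu}, where
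$k_{sd}$ multiplies $(\partial_\mu a/2f_a)\,\bar s\gamma^\mu d$. In
Ref.~\cite{syn}, $q_1$ and $q_2$ have different PQ charges. With the Cabibbo
angle in the down sector, as assumed there, $|k_{sd}|=0.22$ and so
$f_a>1.8\times10^{11}$ GeV. In the present model only $q_3$ is singled out,
which protects the $sd$ coupling as in $U(2)$ flavor models~\cite{lz}. The
axion couples to $q$ through ${\rm diag}(1,1,0)$, and $q_3$ is nearly aligned
with $t$. Therefore
\begin{equation}
|k_{sd}|=|V_{td}V_{ts}|+O(\epsilon),
\end{equation}
which is well below the allowed value of 0.12.

The electromagnetic anomaly receives contributions from $q_{1,2}$, $d^c$, the
charged leptons, $Q$ and $\Sigma^\pm$:
\begin{equation}
{\cal E}=\frac{20}{3}-4-6+\frac83+2=\frac43,\qquad
\frac{\cal E}{\cal N}=-\frac43.
\end{equation}
Using Ref.~\cite{gc}, the axion has $m_a\simeq57~\mu$eV and
$g_{a\gamma}=(\alpha/2\pi f_a)({\cal E}/{\cal N}-1.92)$. This is 1.7 times the
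photon coupling of an axion of equal mass with ${\cal E}=0$, whatever the
Yukawa couplings are. Its electron coupling $m_e/f_a\simeq5\times10^{-15}$ is
far below the red-giant limit of about $10^{-13}$~\cite{cr}.

If the PQ symmetry breaks after inflation, Ref.~\cite{bu} finds that axions
make up the dark matter for an $f_a$ between $3\times10^{10}$ and
$1.4\times10^{11}$ GeV, although this estimate is still uncertain~\cite{be}.
The example lies in that range. No heavy relic survives: $S$ and $R$ decay to
SM fermions, $Q\to u\chi_I$, $\eta\to\Phi\chi_I$, $\chi^+$ and $\chi_R$ decay
to $\eta$ and $\Phi$, and $N,\Sigma\to\ell\Phi\chi_I$. The stable particle is
$\chi_I$, as suggested in Ref.~\cite{syn}. At low energy it is a real singlet
with a Higgs portal, and it is a viable thermal relic near half the Higgs
mass~\cite{res}. Its small mass and portal coupling have to be tuned, as does
the Higgs mass. I have not addressed PQ violation by gravity or the running of
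the couplings above $M$.

In conclusion, the symmetry which ties together strong $CP$, dark matter and
neutrino mass can also order the charged-fermion masses by loops. With one
Higgs boson and no further imposed symmetry, one mass arises at tree level,
five in one loop, and three in two loops. The data are reproduced with no
Yukawa coupling below 0.1. The model would be tested by the mass of the
lightest neutrino, which vanishes at leading order, and by an axion with
${\cal E}/{\cal N}=-4/3$.

\end{document}
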